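# Fisher–Hartwig and Basor–Tracy asymptotics for block Toeplitz determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Fisher–Hartwig formula, and its Basor–Tracy extension, for piecewise analytic matrix symbols with noncommuting zeros, poles and jumps. The jump parameters are unrestricted. The power of $n$ is given in closed form, and the leading constant is nonzero for positive and for accretive symbols. As an application we answer a question of Inoue, Kasahara and Pourahmadi on vector FARIMA processes.

## 1. Introduction

For $\phi\in L^1(\mathbb T)^{r\times r}$ let $T_n(\phi)=(\phi_{k-l})_{k,l=0}^{n-1}$ and $D_n(\phi)=\det T_n(\phi)$.

### Previous results

For $r=1$, Fisher and Hartwig conjectured that zeros, poles and jumps lead to $D_n\sim EG^nn^{\Omega}$ with $\Omega=\sum(\alpha_j^2-\beta_j^2)$. After work of Widom, Basor, and Böttcher–Silbermann, Ehrhardt [E] proved this in the sharp range $|\operatorname{Re}(\beta_j-\beta_k)|<1$. Outside that range Basor and Tracy conjectured a sum of several such terms. This was proved by Deift, Its and Krasovsky [DIK].

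For $r>1$, Widom [W] treated smooth invertible symbols. To my knowledge the best general result for singular symbols is that of Basor, Ehrhardt and Virtanen [BEV]. It covers piecewise $C^{1+\varepsilon}$ symbols with **jumps only**, and requires $|\operatorname{Re}\beta|<1/2$ for all jump parameters. Those authors write that the block analogue of Ehrhardt's range, or of the Basor–Tracy formula, "seems currently out of reach". They also note that it is unclear what the block analogue of a symbol with zeros or poles should be. We treat all three problems.

### Symbols and representations

A **block Fisher–Hartwig symbol** is a function $\phi$ that is real-analytic and invertible on $\mathbb T\setminus\{z_1,\dots,z_m\}$, $m\ge1$, and satisfies
$$\phi(z_je^{ix})=P_j(x)\,|x|^{A_j}M_j^\pm(x)\,|x|^{B_j}\,Q_j(x)\qquad(\pm x>0\text{ small}).$$
Here:

- $P_j,Q_j$ are holomorphic and invertible near $0$.
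- $M_j^\pm(x)$ is holomorphic in a small sector about $\pm\mathbb R_+$, where it equals $M_j^\pm+O(|x|^\varepsilon)$ with $M_j^\pm$ invertible.
- $A_j,B_j$ are matrices with $\operatorname{Re}(a+b)>-1$ for all eigenvalues $a$ of $A_j$ and $b$ of $B_j$.

No commutativity is assumed. The class contains the scalar Fisher–Hartwig symbols with analytic regular part, and the piecewise analytic invertible matrix symbols. By the local Smith form, it also contains every matrix function analytic near $\mathbb T$ with $\det\phi\not\equiv0$.

Define
$$S_j^U=M_j^+e^{i\pi B_j}(M_j^-)^{-1}e^{-i\pi A_j},\qquad S_j^V=(M_j^+)^{-1}e^{-i\pi A_j}M_j^-e^{i\pi B_j}.$$
List the eigenvalues of $S_j^U$ as $\mu_{j1},\dots,\mu_{jr}$ (the first block), and those of $S_j^V$ as $\mu_{j,r+1},\dots,\mu_{j,2r}$ (the second block). For $\lambda=(\lambda_{ja})$ with $e^{2\pi i\lambda_{ja}}=\mu_{ja}$, put $k_j(\lambda)=\sum_{a\le r}\lambda_{ja}$ and
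$$f_\lambda(z)=\det\phi(z)\prod_j(1-z_j/z)^{-\operatorname{tr}A_j-k_j(\lambda)}(1-z/z_j)^{-\operatorname{tr}B_j+k_j(\lambda)}.$$
Since $e^{2\pi ik_j}=\det S_j^U$, this function is Hölder continuous and nonzero on $\mathbb T$. Call $\lambda$ a **representation** if

- **(R1)** $\sum_{a=1}^{2r}\lambda_{ja}=\operatorname{tr}B_j-\operatorname{tr}A_j$ for each $j$;
- **(R2)** $f_\lambda$ has winding number zero.

For a representation set
$$G_\lambda=\exp\int_0^{2\pi}\log f_\lambda(e^{i\theta})\frac{d\theta}{2\pi},\qquad 
\Omega_\lambda=\frac12\sum_{j=1}^m\Big(\operatorname{tr}A_j^2+\operatorname{tr}B_j^2-\sum_{a=1}^{2r}\lambda_{ja}^2\Big).$$

An integer shift $\nu$ multiplies $f_\lambda$ by $\prod_j(-z/z_j)^{k_j(\nu)}$, and (R1) always holds modulo $\mathbb Z$. Hence representations exist. If $\lambda$ is one, then $\lambda+\nu$ is one exactly when
$$\sum_a\nu_{ja}=0\ \text{ for all }j,\qquad \sum_jk_j(\nu)=0. \tag{1}$$
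In that case $G_{\lambda+\nu}=G_\lambda\prod_j z_j^{-k_j(\nu)}$.

Let $\mathcal M$ be the finite set of representations that minimize $\sum(\operatorname{Re}\lambda_{ja})^2$, or equivalently maximize $\operatorname{Re}\Omega_\lambda$. For $r=1$ and $A_j=B_j=\alpha_j$ we have $\lambda_j=(-\beta_j,\beta_j)$, and these are the classical definitions.

### Results

**Theorem 1.** For every block Fisher–Hartwig symbol there are $\varepsilon>0$ and polynomials $E_\lambda$ such that
$$D_n(\phi)=\sum_{\lambda\in\mathcal M}G_\lambda^n\,n^{\Omega_\lambda}\big(E_\lambda(\log n)+O(n^{-\varepsilon})\big).$$
The $E_\lambda$ are constants if all $S_j^U,S_j^V$ are diagonalizable, or if $\mathcal M$ has one element.

The constants can vanish, as they can in [E] and [W]. Call $\lambda$ **canonical** if $\phi$ and $\phi^{-1}$ have Wiener–Hopf factorizations with local exponents $\lambda$ and zero partial indices (defined in §3). This is the analogue of the nonvanishing condition in Widom's theorem, and it is generic in the sense of Lemma 6.

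**Theorem 2.**

(a) Suppose $\mathcal M=\{\lambda\}$ and $\lambda$ is canonical. Then $E_\lambda\ne0$ if and only if the $m$ local models of §5 are regular.

(b) Suppose $\phi+\phi^*>0$ off the singularities, $B_j=A_j^*$, $Q_j=P_j^*$ for real $x$, and $M_j^\pm+(M_j^\pm)^*>0$. Then $\mathcal M=\{\lambda\}$, where $2\pi i\lambda_{ja}$ is the principal logarithm of $\mu_{ja}$, and
$$D_n(\phi)=E\,G_\lambda^n\,n^{\Omega_\lambda}\big(1+O(n^{-\varepsilon})\big),\qquad E\neq0,$$
$$\Omega_\lambda=\sum_j\Big(\operatorname{Re}\operatorname{tr}A_j^2+\frac1{8\pi^2}\sum_a\log^2\mu_{ja}\Big).$$

(c) Suppose $A_j=B_j=0$, and let $\beta_j$ be matrices with $e^{2\pi i\beta_j}=\phi(z_j+0)^{-1}\phi(z_j-0)$. Assume that the real parts of all eigenvalues of all $\beta_j$ differ by less than $1$, and that $\lambda_j=(-\operatorname{spec}\beta_j,\operatorname{spec}\beta_j)$ satisfies (R2). Then
$$D_n(\phi)=G_\lambda^n\,n^{-\sum\operatorname{tr}\beta_j^2}\big(E+O(n^{-\varepsilon})\big).$$
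If $\lambda$ is canonical and no eigenvalue of a $\beta_j$ is a nonzero integer, then $E\ne0$.

Now consider the vector FARIMA process $(1-\mathsf L)^{\mathbf d}X_k=a(\mathsf L)\epsilon_k$. Here $\mathsf L$ is the lag operator, $\epsilon_k$ is standard white noise, and $\mathbf d=\operatorname{diag}(d_1,\dots,d_r)$ with $d_i\in(-\frac12,\frac12)$. The matrix $a$ is rational, and is holomorphic and invertible on $|z|\le1$. Write $\Phi_{n,k}$ and $\Phi_k$ for the finite and infinite predictor coefficients, $v_n$ for the prediction error covariance, and $\alpha_n$ for the partial autocorrelation.

For equal $d_i=d$, Inoue, Kasahara and Pourahmadi [IKP] proved Baxter's inequality, the expansion $v_n=(1+d^2/n)v_\infty+O(n^{-2})$, and convergence of $n\alpha_n$. They left the analogues for unequal $d_i$ open.

**Theorem 3.** Let $\Sigma=a(1)a(1)^*$, and let $e^{2\pi\tau_1},\dots,e^{2\pi\tau_r}$, $\tau_i\in\mathbb R$, be the eigenvalues of $\Sigma^{-1}e^{2\pi i\mathbf d}\Sigma e^{-2\pi i\mathbf d}$. Put $\tau=\operatorname{diag}(\tau_i)$ and $\Omega=\sum d_i^2+\frac12\sum\tau_i^2$. There are matrices $\Theta,\Theta_1,\Theta_2$ with
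$$v_n=v_\infty+\frac{\Theta}{n}+O(n^{-1-\varepsilon}),\qquad \operatorname{tr}(\Theta v_\infty^{-1})=\Omega,\qquad \alpha_n=\frac{\Theta_1n^{i\tau}\Theta_2}{n}+O(n^{-1-\varepsilon}).$$
Here $\Theta_2$ is invertible, and $\Theta_1\neq0$ if $\mathbf d\ne0$. If all $d_i>0$, Baxter's inequality holds:
$$\sum_{k\le n}\|\Phi_{n,k}-\Phi_k\|\le C\sum_{k>n}\|\Phi_k\|.$$

For $r=2$ and $\varrho=|\Sigma_{12}|/\sqrt{\Sigma_{11}\Sigma_{22}}$ this gives
$$\Omega=d_1^2+d_2^2+\frac1{\pi^2}\operatorname{arsinh}^2\frac{\varrho\sin\pi(d_1-d_2)}{\sqrt{1-\varrho^2}} .$$
If $\varrho\ne0$ and $d_1\ne d_2$, then $n\alpha_n$ oscillates in $\log n$ and has no limit.

**Scope.** We assume more smoothness than [BEV], and we do not evaluate the constants $E_\lambda$ in closed form.

**Method.** The starting idea is that of Du, Xu and Zhao [DXZ]. When noncommuting data prevent an explicit parametrix, they use a transcendental one, prove its existence by a vanishing lemma, and obtain the required traces from its differential equation. We apply this at each singular point. We combine it with $\bar\partial$ steepest descent [MM], and with the gluing of Fredholm determinants and their expansion in minors, as in [CGL]. Throughout, $\varepsilon>0$ may decrease from line to line.

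## 2. The $\bar\partial$ equation

Vectors are rows. For a measurable matrix function $w=O(e^{-c|\zeta|})$ on $\mathbb C$, put
$$\mathcal C_wf(\zeta)=\frac1\pi\int\frac{f(\eta)w(\eta)}{\zeta-\eta}\,dA(\eta).$$
This operator is compact on the bounded continuous functions. Call $w$ **regular** if $I-\mathcal C_w$ is invertible. Equivalently, $\bar\partial f=fw$ has no nonzero solution tending to $0$ at infinity.

For regular $w$, the matrix $h=(I-\mathcal C_w)^{-1}I$ solves $\bar\partial h=hw$. Its determinant is $\exp(\mathcal C_{\operatorname{tr}w}1)$, so $h^{\pm1}$ are bounded. It has the asymptotic series
$$h\sim I+\sum_{k\ge1}h_k\zeta^{-k},\qquad h_k=\frac1\pi\int hw\,\eta^{k-1}dA. \tag{2}$$

**Lemma 4.** For every such $w$ there is a polynomial matrix $g$, with $\det g=1$ and $g(0)=I$, such that $gwg^{-1}$ is regular.

*Proof.* Scalar $w$ are regular by Liouville's theorem, so let the size be at least $2$. Choose $g$ with $\det g=1$ minimizing $\dim\ker(I-\mathcal C_{gwg^{-1}})$. A constant conjugation arranges $g(0)=I$. Replace $w$ by $gwg^{-1}$, and suppose $f\ne0$ is in the kernel.

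Work on $C_0(\mathbb C)$. The index is zero, so a nonzero measure annihilates the range. It has the form $wv\,dA$, where $v$ is a nonzero column with $\bar\partial v=-wv$ and $v\to0$.

Conjugate $w$ by $I+s\zeta^kX$, where $X^2=0$ and $k\ge0$. The kernel dimension cannot drop for small $s$, so the first-order perturbation induces the zero map from kernel to cokernel. Thus
$$0=\int\zeta^kf(Xw-wX)v\,dA=-\int\bar\partial(\zeta^kfXv)\,dA .$$
So the asymptotic series $\hat f,\hat v$ at infinity satisfy $\hat fX\hat v=0$. Square-zero matrices span the traceless ones, so $\hat v\hat f$ is a scalar matrix. Its rank is at most one, hence $\hat f=0$ or $\hat v=0$.

Outside a large disc, and on any sufficiently small disc, a Neumann series gives a bounded invertible matrix solution $h_0$ of $\bar\partial h_0=h_0w$. Then $fh_0^{-1}$ and $h_0v$ are holomorphic. So $f$ or $v$ vanishes near infinity, and therefore everywhere. This is a contradiction. ∎

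## 3. Wiener–Hopf factors

We work on the cylinder $z=e^{i\theta}$. The subscripts $\pm$ refer to $\pm\operatorname{Im}\theta>0$, so $+$ means $|z|<1$. Near $z_j$ we write $z=z_je^{ix}$, take $|\arg x|\le\pi$, and often drop $j$. Put
$$\Pi=\operatorname{diag}(I_r,0),\qquad \Delta=\operatorname{diag}(A,-B),\qquad S=\operatorname{diag}(S^U,S^V).$$

Fix $\lambda$ satisfying (R1). Order each block so that entries congruent modulo $\mathbb Z$ are nondecreasing, and let $\Lambda=\operatorname{diag}(\lambda_{ja})_a$. By the Jordan decomposition,
$$S=Z^{-1}e^{2\pi i\Lambda}e^{2\pi i\mathcal N}Z.$$
Here $Z$ and $\mathcal N$ are block diagonal, and $\mathcal N$ is strictly upper triangular and commutes with $e^{2\pi i\Lambda}$. Set
$$\varpi(x)=x^{-\Lambda}x^{-\mathcal N}Z=\operatorname{diag}(\varpi^U,\varpi^V).$$
Then $\varpi(e^{2\pi i}x)=\varpi(x)S^{-1}$. By the ordering, $\mathcal N(\zeta):=\zeta^{-\Lambda}\mathcal N\zeta^\Lambda$ is a nilpotent polynomial matrix, and
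$$\sigma_t(\zeta):=\varpi(\zeta/t)\varpi(\zeta)^{-1}=t^\Lambda\,t^{\mathcal N(\zeta)}. \tag{3}$$

**Lemma 5.** There are functions $m_\pm^U,m_\pm^V$, holomorphic in small half-discs and continuing into sectors across the two radii, such that
$$u_-=\varpi^Um^U_-x^{-A}P^{-1},\quad u_+=\varpi^Um^U_+x^BQ,\quad v_-=\varpi^Vm^V_-x^BQ,\quad v_+=\varpi^Vm^V_+x^{-A}P^{-1}$$
satisfy $u_+=u_-\phi$ and $v_+=v_-\phi^{-1}$. Up to $O(|x|^\varepsilon)$ we have $m^U_-=m^V_-=I$, $m^U_+=M^+$ and $m_+^V=(M^+)^{-1}$. These functions do not depend on $P,Q$.

*Proof.* We treat $u$; for $v$, apply the same argument to $\phi^{-1}$. Let $e^{2\pi iK}=S^U$. Since $\varpi^Ux^K$ is single-valued, we may replace $\varpi^U$ by $x^{-K}$. The jump conditions become
$$m_+=m_-M^+(x)\quad(x>0),\qquad m_+=S^Um_-e^{i\pi A}M^-(x)e^{-i\pi B}\quad(x<0).$$

Take $\tilde m_-=I$. Both right-hand sides are then $M^++O(|x|^\varepsilon)$. Interpolate between them by a partition of unity in $\arg x$ to obtain $\tilde m_+$. Then $\omega=\bar\partial\tilde m\,\tilde m^{-1}=O(|x|^{\varepsilon-1})$, and $\omega$ vanishes in sectors about the radii.

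We correct the resulting $\tilde u$ to $(I+X)\tilde u$. On the punctured disc we need
$$\bar\partial X=-(I+X)x^{-K}\omega x^K.$$
Use the norm $\sup|x|^{-\varepsilon}\,\||x|^KX|x|^{-K}\|$. Decrease $\varepsilon$ so that $s=\varepsilon-\operatorname{Re}\kappa\notin\mathbb Z$ for every eigenvalue $\kappa$ of $\operatorname{ad}K$. On the corresponding generalized eigenspace, invert $\bar\partial$ with the kernel $(x/y)^{\lceil s\rceil}/(\pi(x-y))$.

After scaling, boundedness reduces to the convergence of
$$\int|y|^{s-\lceil s\rceil-1}\,(1+|\log|y||)^C\,|1-y|^{-1}\,dA(y).$$
This holds because $-1<s-\lceil s\rceil<0$. On a small disc the equation is therefore a contraction. ∎

Define a rank $r$ holomorphic vector bundle $\mathcal U$ on the $z$-sphere as follows. Its sections are rows $f$, holomorphic off $\mathbb T$, with $f_+=f_-\phi$. Near $z_j$ we require $f_\pm=e\,u_\pm$ with $e$ holomorphic. Define $\mathcal V$ in the same way from $\phi^{-1}$ and $v_\pm$.

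By (R1), $\det\mathcal U\otimes\det\mathcal V$ is trivial. Write $f_\lambda=z^\kappa e^{\ell_++\ell_-}$, with $\ell_\pm$ bounded and holomorphic on their sides and $\ell_-(\infty)=0$. The pair
$$e^{\ell_+}\prod_j(1-z/z_j)^{\operatorname{tr}B_j-k_j},\qquad z^{-\kappa}e^{-\ell_-}\prod_j(1-z_j/z)^{-\operatorname{tr}A_j-k_j} \tag{4}$$
is a nowhere vanishing section of $\det\mathcal U$ over $\mathbb C$. So (R2) says exactly that $\deg\mathcal U=\deg\mathcal V=0$. We call $\lambda$ **canonical** if both bundles are trivial.

**Lemma 6.** Let $\lambda$ be a representation. There are polynomial matrices $g,\tilde g$ of determinant $1$, equal to $I$ at $0$, such that $\lambda$ is canonical for
$$\phi_s(z)=g(sz)\,\phi(z)\,\tilde g(sz)$$
for all $s$ outside a discrete set. Moreover, $D_n(\phi_s)$ is a polynomial in $s$ whose degree is bounded independently of $n$.

*Proof.* Take a frame $U$ of $\mathcal U$ over $\mathbb C$. By (4), $\det U_-$ has winding number zero on $|z|=2$. So $U_-|_{|z|\ge2}$ extends to a smooth invertible matrix $b$ on $\mathbb C$. Apply Lemma 4 to $w=b^{-1}\bar\partial b$, and put $g_s(z)=g(sz)$. By the analytic Fredholm theorem, $g_swg_s^{-1}$ is regular outside a discrete set of $s$.

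The corresponding solution $h$ equals $Hbg_s^{-1}$ with $H$ entire and invertible. Hence $(HU_+,HU_-g_s^{-1})$ trivializes the bundle $\mathcal U$ of $g_s\phi$. Left multiplication of the symbol by $g_s$ does not change the isomorphism class of $\mathcal V$. The same argument for $\phi^{-1}$ gives $\tilde g$.

The matrices $T_n(g_s)$ and $T_n(\tilde g_s)$ are unipotent, with inverses $T_n(g_s^{-1})$ and $T_n(\tilde g_s^{-1})$. The matrix
$$T_n(g_s^{-1})\,T_n(\phi_s)\,T_n(\tilde g_s^{-1})-T_n(\phi)$$
has bounded rank, and its entries have bounded degree in $s$. Expanding the determinant in minors of this matrix gives the degree bound. ∎

All $\phi_s$ have the same $S_j$, $\mathcal M$, $G_\lambda$ and $\Omega_\lambda$. By Lagrange interpolation, $D_n(\phi)$ is a fixed linear combination of finitely many $D_n(\phi_s)$ with $\lambda$ canonical. **So in §§4–7 we may assume that a chosen $\lambda\in\mathcal M$ is canonical.**

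Let $U,V$ be the global frames equal to $I$ at $z=\infty$. By (4), $\det U_+(0)=G_\lambda$. Put
$$N_-=\begin{pmatrix}U_-&0\\0&V_-\end{pmatrix},\qquad N_+=\begin{pmatrix}0&U_+\\-V_+&0\end{pmatrix},$$
and assemble $\mathfrak m$ from $m^U,m^V$ in the same way. Near $z_j$,
$$N=H_j(x)\,\varpi(x)\,\mathfrak m(x)\,x^{-\Delta}\operatorname{diag}(P^{-1},Q), \tag{5}$$
where $H_j$ is block diagonal, holomorphic and invertible. By (R1) and Liouville's theorem, $\det N=1$.

Fix a small $\rho$ such that the discs $|x|\le3\rho$ are disjoint and (5) holds on them. Let $\mathbb D_j=\{|x|<\rho\}$ and $\mathbb D=\bigcup_j\mathbb D_j$.

## 4. An exact formula

Choose a cutoff $\chi$ that is smooth off the singular points and equals $1$ near the rest of the real axis. Take its support in the part of $|\operatorname{Im}\theta|<1$ where $\phi$ continues analytically and is invertible. In $\mathbb D_j$ let it depend only on $\arg x$ and be supported in narrow sectors. There is $c_0\in(0,\rho)$ such that $|\operatorname{Im}\theta|\ge c_0$ on $\operatorname{supp}\bar\partial\chi\setminus\mathbb D$.

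Let $\mathsf C$ be the Cauchy integral over $\mathbb T$, and put
$$Y=\begin{pmatrix}I&\mathsf C\phi\\0&I\end{pmatrix},\qquad L_\pm=\begin{pmatrix}I&0\\\pm\chi\phi^{-1}&I\end{pmatrix}.$$
Both $Y$ and $NL$ have the jump $\left(\begin{smallmatrix}I&\phi\\0&I\end{smallmatrix}\right)$. So $F^{\rm out}=Y(NL)^{-1}$ is smooth off the singular points, with values in the simply connected group $SL_{2r}(\mathbb C)$.

Fix $\delta=c_0/100$. Modify $F^{\rm out}$ inside the discs $|x|<\delta$ to obtain a smooth invertible matrix $F$, which we call a *filling*. Put $W=F^{-1}\bar\partial F$.

Outside those discs, $W=-N(\bar\partial L)N^{-1}$. This is strictly block upper triangular for $\operatorname{Im}\theta>0$, and strictly block lower triangular for $\operatorname{Im}\theta<0$. Hence, for $t\ge0$,
$$e^{it\theta\Pi}We^{-it\theta\Pi}=O(e^{\delta t})\ \text{ in }\mathbb D,\qquad e^{it\theta\Pi}We^{-it\theta\Pi}=O(e^{-c_0t})\ \text{ off }\mathbb D. \tag{6}$$

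On $L^2$ of the strip $|\operatorname{Im}\theta|<1$ in the cylinder, define
$$\mathcal K[C]f(\theta)=\int f(\theta')W(\theta')C(\theta',\theta)\,dA(\theta').$$
Let
$$\mathsf k(u)=\frac{i}{\pi(e^{iu}-1)},\qquad C_n(\theta',\theta)=\mathsf k(\theta-\theta')\,e^{in(\theta-\theta')\Pi},\qquad\mathcal A_n=I-\mathcal K[C_n].$$

**Lemma 7.** $\mathcal A_0$ is invertible, and $\det(\mathcal A_n\mathcal A_0^{-1})=G_\lambda^{-n}D_n(\phi)$.

*Proof.* Suppose $\mathcal A_0f=(q,0)$, with $q$ a polynomial in $z$. The equation extends $f$ to a solution of $\bar\partial f=fW$ that is bounded at $z=0$ and equals $(q,0)+O(1/z)$ at infinity. Then $fF^{-1}$ is a polynomial $(p,p_2)$.

The condition at infinity forces $p$ to be the polynomial part of $qU_-$, and forces $(p,p_2)Y=(p,\mathsf C(p\phi))$. Taking $q=0$ shows that $\mathcal A_0$ is injective, hence invertible. Near $z=0$, the first block of $f$ is $\mathsf C(p\phi)U_+^{-1}$.

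Expanding $\mathsf k$ in a geometric series shows that $(\mathcal A_n-\mathcal A_0)f$ is the Taylor polynomial at $z=0$, of degree $<n$, of $(\mathcal K[C_0]f)\Pi$. So the determinant is that of the following map on polynomials of degree $<n$:
$$q\mapsto p\mapsto \mathsf C(p\phi)\bmod z^n\mapsto \mathsf C(p\phi)U_+^{-1}\bmod z^n.$$
The three steps have determinants $1$, $D_n(\phi)$ and $G_\lambda^{-n}$. ∎

## 5. The local model

Fix $j$ and put $\zeta=tx$. For large $t$, including $t=\infty$, let
$$\psi_t(\zeta)=|\zeta|^AM^\pm(\zeta/t)|\zeta|^B,\qquad N_t=\varpi(\zeta)\,\mathfrak m(\zeta/t)\,\zeta^{-\Delta}.$$
Define $L_t$ and $Y_t$ as in §4, using $\psi_t$ and its Cauchy integral over $[-3,3]$.

On the annulus $1\le|\zeta|\le5/2$, the matrix $F_t^{\rm out}=Y_t(N_tL_t)^{-1}$ converges to $F^{\rm out}_\infty$ in $C^1$ at rate $t^{-\varepsilon}$. Choose a filling $F_\infty$ of $F_\infty^{\rm out}$ inside $|\zeta|<1$. Interpolate on $1<|\zeta|<2$ between $F_\infty$ and $F_t^{\rm out}$ to obtain a filling $F_t$.

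Let $W_t$ equal $F_t^{-1}\bar\partial F_t$ for $|\zeta|\le2$, equal $-N_t(\bar\partial L_t)N_t^{-1}$ for $2<|\zeta|<\rho t$, and vanish beyond. Then $w_t=e^{i\zeta\Pi}W_te^{-i\zeta\Pi}$ satisfies
$$|w_\infty|\le Ce^{-c|\zeta|},\qquad |w_t-w_\infty|\le Ct^{-\varepsilon}e^{-c|\zeta|}. \tag{7}$$
We call $w_\infty$ the **local model** at $z_j$.

By (3) and (5),
$$NL=H_j\,\sigma_t\,N_tL_t\,t^\Delta\operatorname{diag}(P^{-1},Q).$$
The matrix $Y\operatorname{diag}(P,Q^{-1})\,t^{-\Delta}Y_t^{-1}$ is holomorphic and invertible for $|\zeta|<3$, because the jumps of the two Cauchy integrals cancel. So $F_t$ induces a second filling $F^{(t)}$ of $F^{\rm out}$. Its coefficient in $\mathbb D_j$ is
$$W^{(t)}(x)=t\,e_t(x)^{-1}w_t(tx)\,e_t(x),\qquad e_t(x)=e^{itx\Pi}\sigma_t(tx)^{-1}H_j(x)^{-1}. \tag{8}$$

By Lemma 4, choose $g=g_j$ so that $gw_\infty g^{-1}$ is regular. Take $g=I$ if $w_\infty$ is already regular. By (7), $gw_tg^{-1}$ is regular for large $t$. Its solution $h^{(t)}$, and each coefficient in (2), converge at rate $t^{-\varepsilon}$. Write $h=h^{(\infty)}$, and set
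$$\Xi(\zeta)=g(\zeta)\,e^{i\zeta\Pi}\,\varpi(\zeta),\qquad \xi=\zeta\,\Xi'\,\Xi^{-1}.$$
Then $\xi$ is a polynomial and $\xi(0)=-\Lambda-\mathcal N(0)$. Below, "res" denotes the coefficient of $\zeta^{-1}$ in a formal series at infinity.

**Lemma 8.** $\operatorname{res}\operatorname{tr}(h^{-1}h'\xi)=\frac12\big(\operatorname{tr}A^2+\operatorname{tr}B^2-\operatorname{tr}\Lambda^2\big)$.

*Proof.* To a solution of $\bar\partial f=fw_\infty$ associate
$$\Psi=fe^{i\zeta\Pi}N_\infty L_\infty\quad(|\zeta|\ge2),\qquad \Psi=\big(fe^{i\zeta\Pi}F_\infty^{-1}\big)Y_\infty\quad(|\zeta|<3). \tag{9}$$
The factor in parentheses is holomorphic. The function $\Psi$ is holomorphic off $\mathbb R$, with jump $\left(\begin{smallmatrix}I&\psi_\infty\\0&I\end{smallmatrix}\right)$.

Take $f=hg$. The jumps of $\Psi\zeta^\Delta$ are constant on each half-line. So
$$\mathcal B=(\zeta\Psi'+\Psi\Delta)\Psi^{-1}$$
is holomorphic for $\zeta\ne0$.

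Let $y$ be the upper right block of $Y_\infty$. Since $\psi_\infty(s\zeta)=s^A\psi_\infty(\zeta)s^B$, the difference $y(s\zeta)-s^Ay(\zeta)s^B$ is a Cauchy integral over intervals away from $0$. Differentiating at $s=1$ shows that $\zeta y'-Ay-yB$ is holomorphic at $0$. Also
$$(\zeta Y_\infty'+Y_\infty\Delta)Y_\infty^{-1}=\begin{pmatrix}A&\zeta y'-Ay-yB\\0&-B\end{pmatrix}.$$
Hence $\mathcal B$ is entire, and $\operatorname{tr}\mathcal B(0)^2=\operatorname{tr}A^2+\operatorname{tr}B^2$.

The matrices $\Psi_+e^{-i\zeta(I-\Pi)}$ and $\Psi_-e^{-i\zeta\Pi}$, and their inverses, grow at most polynomially in their half-planes. The same holds for their continuations a unit distance across $\mathbb R$. By Cauchy's estimates, $\mathcal B$ is a polynomial.

In a sector about $i\mathbb R_+$, $\Psi\zeta^\Delta$ equals $h\Xi$ times a constant matrix. So, as formal series, $\mathcal B=\zeta h'h^{-1}+h\xi h^{-1}$. Therefore
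$$\operatorname{tr}\mathcal B^2=\operatorname{tr}\xi^2+2\zeta\operatorname{tr}(h^{-1}h'\xi)+O(\zeta^{-2}).$$
Comparing constant terms proves the lemma. ∎

## 6. A reference determinant

On $\mathbb D_j$ put
$$\mathsf g_t(x)=g(tx)e_t(x)=\Xi(tx)\,\varpi(x)^{-1}H_j(x)^{-1},\qquad C_t^j(y,x)=\frac{\mathsf g_t(y)^{-1}\mathsf g_t(x)}{\pi(x-y)},$$
and let $\mathcal R_t^j=I-\mathcal K[C_t^j]$ on $L^2(\mathbb D_j)$.

Extend $C_n$ to real $t$ by linear interpolation. Let $C_t^\flat$ equal $C_t^j$ on $\mathbb D_j\times\mathbb D_j$, vanish on $\mathbb D_j\times\mathbb D_k$ for $j\ne k$, and equal $C_t$ off $\mathbb D\times\mathbb D$. Put $\mathcal R_t=I-\mathcal K[C_t^\flat]$.

The operator $\mathcal R_t-\mathcal A_0$ is trace class. Indeed, $C_t^\flat-C_0$ has finite rank off $\mathbb D\times\mathbb D$, and on $\mathbb D\times\mathbb D$ it extends holomorphically to larger discs.

**Change of filling.** Let $f$ be holomorphic on $\mathbb D_j$, and suppose $\mathcal R_t^ju=f$. Put $\tilde u=uF^{-1}F^{(t)}$. Then $u-\tilde u$ has compact support, and
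$$\bar\partial(u-\tilde u)=uW-\tilde uW^{(t)}.$$
So $\tilde u$ solves the same integral equation with $W^{(t)}$ in place of $W$. Moreover, $uW$ and $\tilde uW^{(t)}$ have equal integrals against holomorphic functions. We may therefore compute such integrals using (8).

**Lemma 9.** $\mathcal R_t$ is invertible for large $t$, and
$$\det(\mathcal R_n\mathcal A_0^{-1})=E_0\,n^{\Omega_\lambda}\big(1+O(n^{-\varepsilon})\big),\qquad E_0\ne0.$$

*Proof. Step 1: inverses.* Use the norm $\|f\|_t=\|fe^{-it\theta\Pi}\|_{L^2}$. The matrix
$$\mathbf h=h^{(t)}(tx)\,\mathsf g_t\,(F^{(t)})^{-1}F$$
solves $\bar\partial\mathbf h=\mathbf hW$ in $\mathbb D_j$, and equals $h^{(t)}\mathsf g_t$ for $|x|\ge\delta$. We claim that
$$(\mathcal R_t^j)^{-1}=I+\mathcal K\Big[\frac{\mathbf h(y)^{-1}\mathbf h(x)}{\pi(x-y)}\Big]. \tag{10}$$
Write the right side applied to $f$ as $f+v$. Then $\bar\partial v=(f+v)W$, and $v\mathsf g_t^{-1}$ extends holomorphically outside $\mathbb D_j$ and vanishes at infinity. So $v=\mathcal K[C_t^j](f+v)$. This gives a right inverse, which is the inverse because the index is zero.

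The matrices $(\mathbf hF^{-1})^{\pm1}$ are holomorphic, and are $O(e^{2\delta t})$ on $|x|=\delta$. By the maximum principle, $(\mathbf he^{-itx\Pi})^{\pm1}=O(e^{3\delta t})$ on $\mathbb D_j$. Hence (10) has norm $O(e^{7\delta t})$.

Let $\mathcal R_t^0$ be $\mathcal R_t$ with $W$ replaced by $W1_{\mathbb D}$. It is block triangular, with diagonal blocks $\bigoplus_j\mathcal R_t^j$ and $I$. Its inverse is $O(e^{8\delta t})$. By (6), $\mathcal R_t-\mathcal R_t^0=O(e^{-c_0t})$. So $\mathcal R_t$ is invertible, and
$$\mathcal R_t^{-1}=(\mathcal R_t^0)^{-1}+O(e^{-c_0t/2}). \tag{11}$$

*Step 2: the logarithmic derivative.* We have
$$t\,\partial_tC_t^j=\mathsf g_t(y)^{-1}\,\frac{\xi(tx)-\xi(ty)}{\pi(x-y)}\,\mathsf g_t(x).$$
So for $t\notin\mathbb Z$ the derivatives $\dot{\mathcal R}_t$ and $\dot{\mathcal R}_t^0$ have bounded rank and norm $O(e^{2\delta t})$. They differ by $O(e^{-c_0t})$. By (11),
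$$\partial_t\log\det(\mathcal R_t\mathcal A_0^{-1})=\sum_j\operatorname{Tr}\big(\dot{\mathcal R}_t^j(\mathcal R_t^j)^{-1}\big)+O(e^{-c_0t/3}).$$

Each trace may be computed on the functions $q(tx)\mathsf g_t(x)$ with $q$ polynomial, since these contain the range. Change the filling, drop the factor $\mathsf g_t$, and write $h$ for $h^{(t)}$. Let $[\cdot]_+$ denote the polynomial part at infinity and $[\cdot]_-$ the remainder.

The inverse sends $q$ to $u=[qh^{-1}]_+h$. By Stokes' theorem on a large circle,
$$t\dot{\mathcal R}^j_tu=-\frac1{2\pi i}\oint u(\eta)\frac{\xi(\zeta)-\xi(\eta)}{\zeta-\eta}\,d\eta=-[(u-q)\xi]_+=\big[[qh^{-1}]_-\,h\xi\big]_+ .$$
For series $a=\sum a_k\zeta^k$ and $b=\sum b_k\zeta^k$, the map $q\mapsto[[qa]_-b]_+$ has trace
$$\sum_{k\ge1}k\operatorname{tr}(a_{-k}b_k)=-\operatorname{res}\operatorname{tr}(a'b).$$
So the $j$-th trace is $t^{-1}\operatorname{res}\operatorname{tr}(h^{-1}h'\xi)$. (This is a form of the Widom and Jimbo–Miwa–Ueno variational formula; see [CGL].)

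By Lemma 8 and the convergence of the coefficients of $h^{(t)}$, the logarithmic derivative equals $\Omega_\lambda/t+O(t^{-1-\varepsilon})$. Integration in $t$ completes the proof. ∎

## 7. Proof of Theorem 1

By Lemmas 7 and 9,
$$D_n(\phi)=E_0\,G_\lambda^n\,n^{\Omega_\lambda}\big(1+O(n^{-\varepsilon})\big)\det(\mathcal A_n\mathcal R_n^{-1}). \tag{12}$$

**Step 1: a consequence of minimality.** There are real numbers $s_j$ such that
$$s_j-s_k\le1+\operatorname{Re}(\lambda_{ja}-\lambda_{kb})\quad\text{whenever $a,b$ lie in the same block.} \tag{13}$$
To see this, regard the right side as the length of a directed edge from $j$ to $k$. Such a system is solvable when no simple cycle, including a loop, has negative length.

Given a simple cycle, let $\mathsf I$ be the set of its initial indices $(j,a)$ and $\mathsf J$ the set of its terminal indices $(k,b)$. Then $\nu=1_{\mathsf I}-1_{\mathsf J}$ satisfies (1). The length of the cycle is
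$$|\mathsf I|+\operatorname{Re}\lambda\cdot\nu\ \ge\ \tfrac12|\nu|^2+\operatorname{Re}\lambda\cdot\nu\ \ge\ 0,$$
because $\lambda\in\mathcal M$. This proves (13).

**Step 2: rescaling.** We have $\mathcal A_n\mathcal R_n^{-1}=I-\mathcal K[C_n-C_n^\flat]\mathcal R_n^{-1}$. The second term maps into the holomorphic $L^2$ functions on $\mathbb D$, so we compute the determinant on that space.

Write $f=\tilde f_j(nx)\,e_{j,n}(x)$ on $\mathbb D_j$. For a large fixed $p$, use the norm with square
$$\sum_j\int_{|\zeta|<\rho n}|\tilde f_j|^2(1+|\zeta|)^{-2p}\,dA.$$
It is equivalent to $\|\cdot\|_n$ up to powers of $n$. The trace norm of $\mathcal K[C_n-C_n^\flat]$ is $O(e^{2\delta n})$. By (11), replacing $\mathcal R_n^{-1}$ by $\bigoplus_j(\mathcal R_n^j)^{-1}$ therefore costs an exponentially small trace norm.

After the change of filling, the second term becomes
$$\tilde f\mapsto\Big(\sum_j\int u_j(\eta)\,w_{j,n}(\eta)\,\mathsf G_{jk}(\eta,\zeta)\,dA(\eta)\Big)_k ,$$
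where $u_j$ is the rescaled local inverse applied to $\tilde f_j$. Apply (10) with the filling $F^{(n)}$ and use (7). This shows that every absolute moment of $u_jw_{j,n}$ is bounded by a constant times the norm of $\tilde f_j$. For a fixed polynomial $\tilde f_j$, the moments converge at rate $n^{-\varepsilon}$.

By (3) and (8), the kernel is
$$\mathsf G_{jk}=n^{-\mathcal N_j(\eta)}\,\mathbf X_{jk}\Big(\frac\eta n,\frac\zeta n\Big)\,n^{\mathcal N_k(\zeta)}+\delta_{jk}\frac{n^{-\mathcal N_j(\eta)}n^{\mathcal N_j(\zeta)}-g_j(\eta)^{-1}g_j(\zeta)}{\pi(\zeta-\eta)},$$
where, with $z_j=e^{i\theta_j}$,
$$\mathbf X_{jk}(y,x)=n^{-1}\,n^{-\Lambda_j}z_j^{-n\Pi}\,\Gamma_{jk}(y,x)\,z_k^{n\Pi}n^{\Lambda_k},$$
$$\Gamma_{jk}(y,x)=H_j(y)^{-1}H_k(x)\,\mathsf k(\theta_k+x-\theta_j-y)-\frac{\delta_{jk}I}{\pi(x-y)}.$$
The function $\Gamma_{jk}$ is independent of $n$, commutes with $\Pi$, and is holomorphic for $|x|,|y|\le2\rho$.

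**Step 3: reduction to a finite determinant.** Conjugate by scalars on the discs, so that $\mathbf X_{jk}$ is multiplied by $n^{s_j-s_k}$. By (13), all its entries are then bounded.

Expand $\Gamma$ in its Taylor series. The term $y^ax^b$ with $(a,b)\neq(0,0)$ contributes an operator of rank at most $2rm$ and norm $O(2^{-a-b}n^{-1}\log^Cn)$. So replacing $\mathbf X$ by the $2rm\times2rm$ matrix $\mathbf X^0=\mathbf X(0,0)$ costs trace norm $O(n^{-1}\log^Cn)$.

The remaining kernel is a polynomial in $\eta,\zeta$ of bounded degree, with coefficients $O(\log^Cn)$. For a finite rank operator $\mathsf F$ and $\|\mathsf S\|_1\le\frac12$ we have the standard bound
$$|\det(I+\mathsf F+\mathsf S)-\det(I+\mathsf F)|\le C(1+\|\mathsf F\|)^{\operatorname{rank}\mathsf F}\,\|\mathsf S\|_1 .$$
Using it, and replacing the moments by their limits, we get
$$\det(\mathcal A_n\mathcal R_n^{-1})=\det\big(\mathsf a+\mathsf b\,\mathbf X^0\,\mathsf c\big)+O(n^{-\varepsilon}). \tag{14}$$
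Here $\mathsf a,\mathsf b,\mathsf c$ are finite matrices, block diagonal in $j$, whose entries are polynomials in $\log n$. The determinant on the right is invariant under $\mathbf X^0_{jk}\mapsto t_j\mathbf X^0_{jk}t_k^{-1}$ for nonzero scalars $t_j$. In particular, we can undo the conjugation.

**Step 4: expansion in minors.** By Cauchy–Binet, that determinant is a linear combination of minors $\det\mathbf X^0_{\mathsf{IJ}}$, with coefficients polynomial in $\log n$.

By the invariance just noted, we need only keep minors in which $\mathsf I$ and $\mathsf J$ have equally many elements at each $j$. Since $\mathbf X^0$ commutes with $\Pi$, a nonzero minor also has equally many first-block elements in $\mathsf I$ and in $\mathsf J$. So $\nu=1_{\mathsf I}-1_{\mathsf J}$ satisfies (1), and
$$\begin{aligned}\det\mathbf X^0_{\mathsf{IJ}}&=\det\Gamma(0,0)_{\mathsf{IJ}}\;n^{-|\mathsf I|-\lambda\cdot\nu}\prod_jz_j^{-nk_j(\nu)}\\
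&=\det\Gamma(0,0)_{\mathsf{IJ}}\,\Big(\frac{G_{\lambda+\nu}}{G_\lambda}\Big)^n\,n^{\Omega_{\lambda+\nu}-\Omega_\lambda-|\mathsf I\cap\mathsf J|}.\end{aligned}$$
This is $O(n^{-\varepsilon})$ unless $\mathsf I\cap\mathsf J=\emptyset$ and $\lambda+\nu\in\mathcal M$. Together with (12) and (14), this proves the asymptotic formula.

If all $S_j$ are diagonalizable, then $\mathcal N_j=0$ and no logarithms occur.

Finally let $\mathcal M=\{\lambda\}$. Congruent entries in a block of $\lambda_j$ are then equal, since swapping them gives an element of $\mathcal M$. So $\mathcal N_j(\zeta)$ is constant, and $\mathsf a$ does not depend on $n$. Only the empty minor survives, and $E_\lambda=E_0\det\mathsf a$. ∎

**Remark.** Suppose $\lambda$ is canonical, the local models are regular, and the $S_j$ are diagonalizable. Then the determinant in (14) is $\det(I-\pi\,\mathbf h_1\mathbf X^0)$, where $\mathbf h_1$ is the direct sum of the coefficients $h_1$ of the local models. So the Basor–Tracy sum is the nonzero factor $E_0G_\lambda^nn^{\Omega_\lambda}$ times one determinant of size $2rm$.

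## 8. Proof of Theorem 2

**(a)** Let $\mathcal C^g$ be the operator $\mathcal C_{w_\infty}$ with kernel $g(\eta)^{-1}g(\zeta)/(\pi(\zeta-\eta))$ in place of the Cauchy kernel. The operator $I-\mathcal C^g$ is invertible on continuous functions of a fixed large polynomial growth. The $j$-th factor of $\det\mathsf a$ is the determinant of
$$(I-\mathcal C_{w_\infty})(I-\mathcal C^g)^{-1},$$
which is a finite rank perturbation of the identity. This determinant is nonzero exactly when $w_\infty$ is regular.

**(b)** Call a matrix $X$ accretive if $X+X^*>0$. The matrices $e^{\pm i\pi A}M^-e^{\mp i\pi A^*}$ are accretive. So $S^U$ and $S^V$ are quotients of accretive matrices, and have no eigenvalue in $(-\infty,0]$.

Let $\lambda$ be given by the principal logarithms, so that $|\operatorname{Re}\lambda_{ja}|<\frac12$. The two sides of (R1) differ by an integer that depends continuously on $(A,M^\pm)$. Deforming to $(0,I)$ shows that this integer is zero. Also, for some $\kappa>0$,
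$$|\varpi(x)|\le C\max(|x|,|x|^{-1})^{1/2-\kappa}. \tag{15}$$

*The global problem.* Let $f$ be a global section of $\mathcal U$ that vanishes at infinity. The function $f_+(z)f_-(1/\bar z)^*$ is holomorphic in $|z|<1$ and vanishes at $0$. Near $z_j$, the factors $x^BQ(x)$ and $(\bar x^{-A}P(\bar x)^{-1})^*$ cancel. By (15), the function is therefore $O(|x|^{-1+2\kappa})$.

Cauchy's theorem gives $\int f_-\phi f_-^*\,d\theta=0$, so $f=0$. The same argument applies to $\mathcal V$, because $\phi^{-1}$ is accretive.

Hence all Birkhoff–Grothendieck summands of $\mathcal U$ and $\mathcal V$ have degree at most $0$. Their degrees sum to zero, so both bundles are trivial. Thus $\lambda$ is a canonical representation. Since $|\operatorname{Re}\lambda_{ja}|<\frac12$, we have $\mathcal M=\{\lambda\}$.

*The local problem.* Suppose $\bar\partial f=fw_\infty$ and $f\to0$, so that $f=O(1/\zeta)$. Let $\Psi=(\Psi_1,\Psi_2)$ be given by (9). Then $\Psi_1$ is entire, and $\Psi_2$ has additive jump $\Psi_1\psi_\infty$. By (15), as $\zeta\to\infty$,
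$$\Psi_+\zeta^\Delta=O(|\zeta|^{-1/2-\kappa})\,e^{i\zeta(I-\Pi)},\qquad \Psi_-\zeta^\Delta=O(|\zeta|^{-1/2-\kappa})\,e^{i\zeta\Pi}.$$

In $q(\zeta)=\Psi_2(\zeta)\Psi_1(\bar\zeta)^*$, both the exponentials and the powers $\zeta^B\zeta^{-A^*}$ cancel. So $q=O(|\zeta|^{-1-2\kappa})$, and
$$\int_{-R}^R\Psi_1\psi_\infty\Psi_1^*\,d\zeta=-\oint_{|\zeta|=R}q\,d\zeta\longrightarrow0 .$$
Since $\psi_\infty$ is accretive, $\Psi_1=0$. Then $\Psi_2$ is entire, has polynomial growth, and decays exponentially on $i\mathbb R_+$. So $\Psi_2=0$. The local model is therefore regular, and (a) applies.

**(c)** Choose a real $\omega$ such that $|\operatorname{Re}\beta-\omega|<\frac12$ for every eigenvalue $\beta$. A shift $\nu\ne0$ satisfying (1) has total sum zero in each block. So in $\operatorname{Re}\lambda\cdot\nu$ we may add $\omega$ to the first block of $\lambda$ and subtract it from the second. This gives $\frac12|\nu|^2+\operatorname{Re}\lambda\cdot\nu>0$. Hence $\mathcal M=\{\lambda\}$, and Theorem 1 gives the formula.

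For nonvanishing, choose constant $P,Q$ so that $M^+=I$ and $M^-=e^{2\pi i\beta}$, with $\beta$ upper triangular. Up to a constant left factor, all blocks of $N_\infty,L_\infty,Y_\infty$ are then upper triangular.

By (9), a failure of regularity is the same as a nonzero row $\Psi$ with the given jump, with $\Psi Y_\infty^{-1}$ holomorphic at $0$, and with $\Psi(e^{i\zeta\Pi}N_\infty L_\infty)^{-1}\to0$. The first nonzero pair of coordinates of $(\Psi_1,\Psi_2)$ would solve the scalar problem for an eigenvalue $b$ of $\beta$.

The scalar theorem ([E]; see [DIK, Theorem 1.1]) gives $D_n((-z)^b)\sim c\,n^{-b^2}$ with $c\ne0$ whenever $b\notin\mathbb Z\setminus\{0\}$. By the "only if" part of (a), the scalar model is regular. So the matrix model is regular, and (a) gives $E\ne0$. ∎

## 9. Proof of Theorem 3

Take
$$\phi(z)=(1-1/z)^{-\mathbf d}\,a(1/z)\,a(1/z)^*\,(1-z)^{-\mathbf d}.$$
Theorem 2(b) applies with $z_1=1$, $A=B=-\mathbf d$, and
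$$P(x)=\Big(\frac{1-e^{-ix}}{ix}\Big)^{-\mathbf d},\qquad M^\pm=e^{\mp i\pi\mathbf d/2}\,\Sigma\,e^{\pm i\pi\mathbf d/2}.$$
We find that $S^U=I$, and that $S^V$ is similar to $\Sigma^{-1}e^{2\pi i\mathbf d}\Sigma e^{-2\pi i\mathbf d}$. This is a product of two positive matrices, so it is diagonalizable with positive spectrum. Hence $\mathcal N=0$, $\Lambda=\operatorname{diag}(0,-i\tau)$ and $\Omega_\lambda=\Omega$.

The frame $U$ is explicit:
$$U_-=a(0)\,a(1/z)^{-1}(1-1/z)^{\mathbf d}=I-\sum_{k\ge1}\Phi_kz^{-k},\qquad U_+(0)=a(0)a(0)^*=v_\infty.$$

**Prediction error.** The polynomial $p_n=z^nI-\sum_{k\le n}\Phi_{n,k}z^{n-k}$ satisfies $\mathsf C(p_n\phi)=v_nz^n+O(z^{n+1})$ at $0$. Put
$$R=(R_1,R_2)=\big(p_n,\ \mathsf C(p_n\phi)\big)\,Y^{-1}F^{(n)}z^{-n\Pi}.$$
This is smooth and bounded. It equals $(I,0)$ at $z=\infty$, and equals $(v_nv_\infty^{-1},\ \Phi_{n,n}V_+(0)^{-1})$ at $z=0$. Hence
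$$R(\theta)=(I,0)+\int R(\theta')\,\widetilde W(\theta')\,\mathsf k(\theta-\theta')\,dA(\theta'),\qquad \widetilde W=z^{n\Pi}W^{(n)}z^{-n\Pi}. \tag{16}$$

Let $b_n=H_1(0)n^\Lambda$; both $b_n$ and $b_n^{-1}$ are bounded. By (6)–(8), $\widetilde W$ is exponentially small off $\mathbb D$, and in $\mathbb D$
$$\widetilde W=n\,b_n\big(w_\infty(\zeta)+O(n^{-\varepsilon}e^{-c|\zeta|})\big)b_n^{-1}.$$
Since $w_\infty$ is regular, (16) gives
$$R=(I,0)\,b_nh(\zeta)b_n^{-1}+O(n^{-\varepsilon}\sup|R|)\quad\text{in }\mathbb D.$$
Inserting this in (16) first shows that $\sup|R|$ is bounded in $n$. It then gives
$$R|_{z=0}=(I,0)\Big(I-\frac in\,b_nh_1b_n^{-1}\Big)+O(n^{-1-\varepsilon}),\qquad |R-(I,0)|\le\frac{C}{1+n|x|}. \tag{17}$$
The second estimate holds in the strip, with $x=\theta$ and $|\operatorname{Re}x|\le\pi$.

Since the first block of $\Lambda$ is zero, the first block of (17) is the formula for $v_n$. By Lemma 8 with $g=I$,
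$$\operatorname{tr}(\Theta v_\infty^{-1})=-i\operatorname{tr}(h_1\Pi)=\Omega.$$

**Partial autocorrelation.** The second block of (17) shows that $\Phi_{n,n}$ has the form stated for $\alpha_n$. Let $\tilde v_n$ be the backward error covariance. The Levinson–Whittle recursion reads
$$\alpha_n=v_{n-1}^{-1/2}\Phi_{n,n}\tilde v_{n-1}^{1/2},\quad v_n=v_{n-1}^{1/2}(I-\alpha_n\alpha_n^*)v_{n-1}^{1/2},\quad \tilde v_n=\tilde v_{n-1}^{1/2}(I-\alpha_n^*\alpha_n)\tilde v_{n-1}^{1/2}.$$
It gives $\tilde v_n=\tilde v_\infty+O(1/n)$ with $\tilde v_\infty$ invertible, and hence the formula for $\alpha_n$. If $\Theta_1=0$, the recursion gives $v_n-v_\infty=o(1/n)$. Then $\Omega=0$, and so $\mathbf d=0$.

**Baxter's inequality.** Let $d=\min d_i>0$, and let $\|\cdot\|_{\mathcal W}$ be the sum of the norms of the Fourier coefficients. Suppose a function is supported on an arc of length $s$, is bounded by $\gamma$, and has derivative bounded by $\gamma/s$. By Cauchy–Schwarz, its $\mathcal W$-norm is at most $C\gamma$. We apply this to $p_n-z^nU_-$, using a dyadic partition of unity about $x=0$.

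For real $x$ with $|x|>2/n$,
$$p_n-z^nU_-=z^n(R_1-I)U_--R_2V_+ .$$
By (5) and (17), $(R_1-I)U_-$ and $R_2V_+$ are holomorphic and $O(n^{-1}|x|^{d-1})$ in sectors about the real axis. So the dyadic scales $s\ge10/n$ contribute
$$\sum_s O(n^{-1}s^{d-1})=O(n^{-d}).$$

On the circle $|x|=100/n$, the first block of $Rz^{n\Pi}NL$ gives $p_n=O(n^{-d})$. By the maximum principle and Cauchy's estimate, the central piece of $p_n$ contributes $O(n^{-d})$. The central piece of $z^nU_-$ contributes $\sum_{s\le C/n}O(s^d)=O(n^{-d})$. Therefore
$$\sum_{k\le n}\|\Phi_{n,k}-\Phi_k\|\le\|p_n-z^nU_-\|_{\mathcal W}\le Cn^{-d}.$$

By the formula for $U_-$, the $i$-th column of $\Phi_k$ is asymptotic to a nonzero vector times $k^{-1-d_i}$. So $\sum_{k>n}\|\Phi_k\|\ge cn^{-d}$, and the inequality follows. ∎
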